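\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\BUC}{\operatorname{BUC}}
\newcommand{\C}{\mathbb C}
\newcommand{\Tl}{\mathcal T_{lin}}

\begin{document}
\title{Two product formulas on $p$-Fock spaces and linearly generated Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of R.~Fulsche on $p$-Fock spaces. The first says that Toeplitz operators with bounded uniformly continuous symbols are dense in the full Toeplitz algebra. The second says that a closed translation-invariant space of such symbols is a $C^\ast$ algebra, or an ideal, exactly when the closure of its Toeplitz operators is one. We obtain both from one smoothing estimate and two exact product formulas, which need only be checked on plane waves. No correspondence theory is used.
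\end{abstract}

\section{Introduction}
The elements of a Toeplitz algebra are, by definition, limits of sums of products of Toeplitz operators. J.~Xia discovered that for the full Toeplitz algebra over the Bergman space or the Fock space, the products can be dispensed with. R.~Fulsche \cite{F20} extended this to $p$-Fock spaces and to translation-invariant algebras of symbols. The purpose of this note is to prove Fulsche's two main theorems by a direct computation.

We write $F_t^p$ for the $p$-Fock space over $\C^n$ with parameter $t>0$, and $T_f$ for the Toeplitz operator on it with symbol $f$; the definitions are recalled in Section 2.1. Given $S\subseteq L^\infty(\C^n)$, the operators $T_f$ with $f\in S$ generate a closed linear space $\Tl^{p,t}(S)$, a Banach algebra $\mathcal T^{p,t}(S)$ and, for $p=2$, a $C^\ast$ algebra $\mathcal T_\ast^{2,t}(S)$. No unit is adjoined. The full Toeplitz algebra is $\mathcal T^{p,t}:=\mathcal T^{p,t}(L^\infty(\C^n))$. In this notation, Xia's result reads:

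\begin{thm*}[\cite{Xia}]
$\mathcal T^{2,1}=\Tl^{2,1}(L^\infty(\C^n))$.
\end{thm*}

Let $\BUC$ be the space of bounded uniformly continuous functions on $\C^n$, with the supremum norm. A subspace is \emph{translation-invariant} if it is preserved by all the shifts $\alpha_af:=f(\cdot-a)$, $a\in\C^n$. We shall prove the following two statements.

\begin{thmA}
For all $1\le p\le\infty$ and $t>0$, the algebra $\mathcal T^{p,t}$ coincides with $\Tl^{p,t}(\BUC)$.
\end{thmA}

\begin{thmB}
Fix $1\le p\le\infty$, $t>0$ and a closed, translation-invariant linear subspace $\mathcal D$ of $\BUC$.
\begin{enumerate}[(1)]
\item $\mathcal D$ is an algebra under pointwise multiplication if and only if $\Tl^{p,t}(\mathcal D)=\mathcal T^{p,t}(\mathcal D)$.
\item $\mathcal D$ is a $C^\ast$ subalgebra of $\BUC$ if and only if $\Tl^{2,t}(\mathcal D)=\mathcal T_\ast^{2,t}(\mathcal D)$.
\item Suppose that $\mathcal D$ is an algebra and that $\mathcal I\subseteq\mathcal D$ is a closed, translation-invariant linear subspace. Then each of the following conditions implies the others:
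\begin{enumerate}[(i)]
\item $\mathcal I$ is an ideal of $\mathcal D$;
\item $\Tl^{p,t}(\mathcal I)$ is a left ideal of $\Tl^{p,t}(\mathcal D)$;
\item $\Tl^{p,t}(\mathcal I)$ is a right ideal of $\Tl^{p,t}(\mathcal D)$.
\end{enumerate}
When they hold, $\Tl^{p,t}(\mathcal I)$ is thus a closed two-sided ideal, and it equals $\mathcal T^{p,t}(\mathcal I)$.
\end{enumerate}
\end{thmB}

The conditions on the symbols involve neither $p$ nor $t$, so each condition on the operators holds for all values of the parameters once it holds for one. Hence these statements contain Theorems A and B of \cite{F20}. There it is assumed that $1<p<\infty$, that $\mathcal D$ is invariant under $f\mapsto f(-\,\cdot)$ and, in (3), that $\mathcal D$ is self-adjoint; moreover, the conditions on the operators are imposed for all $t$ at once. The removal of these restrictions is due to Wu and Zhao \cite{WZhao} and to Fulsche \cite{F24,F26}. What we contribute is the proof.

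The argument of \cite{F20} carries Werner's quantum harmonic analysis \cite{Werner} over to $F_t^p$ and combines it with limit operators and semiclassical estimates. The shortest published route we know has the following steps. In \cite[Section 3]{F24}, a Berger--Coburn estimate places Toeplitz operators in the algebra $\mathcal C_1$ of operators that depend norm-continuously on conjugation by Weyl operators. This algebra is made into an $L^1$ module. Injectivity of the Berezin transform and Wiener's approximation theorem then give the correspondence theorem: $A\in\mathcal C_1$ lies in $\Tl^{p,t}(\mathcal D)$ exactly when its Berezin transform lies in $\mathcal D$. One applies this to $T_fT_g$ after computing its Berezin transform \cite{WZhao,F26}. The converse implications in Theorem B use Wiener's theorem a second time, on $\C^{2n}$ \cite{F26}.

That route recognizes $T_fT_g$ as a limit of Toeplitz operators by means of a criterion for general operators. We write the approximating symbols down instead. Once the high frequencies of $f$ and $g$ are cut off, $T_fT_g$ is \emph{equal} to a Toeplitz operator, whose symbol is an average of products of translates of $f$ and $g$. A companion formula recovers $fg$ from products of Toeplitz operators. So we need neither $\mathcal C_1$ and its module structure, nor injectivity of the Berezin transform, nor Wiener's theorem, nor the correspondence theorem. Besides basic integration theory and the mean value property, we use only Fourier inversion for test functions and the fact that a finite measure is determined by its Fourier transform.

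The ingredients have precedents. The calculus of Toeplitz operators with plane wave symbols goes back at least to Berger and Coburn \cite{BC}. Exact composition formulas were proved by Coburn \cite{Coburn}, for Fourier transforms of compactly supported measures among other symbols, and by Bauer \cite{Bauer} for further classes. Our formula \eqref{first} is of this kind, and its integral form resembles Rieffel's deformed product \cite{Rieffel}. Wu and Zheng \cite{WZheng} decomposed Toeplitz operators into pieces with band-limited symbols. That smoothing a bounded symbol changes the operator little is known, cf.\ \cite{BI,F20}, and we prove it by the usual kernel estimate for localized operators, cf.\ \cite{BF}. Finally, \eqref{second} is an explicit version of the inversion performed in \cite{F26}. It rests on the same division of Fourier transforms as Wiener's theorem, which is trivial here because the divisor is smooth.

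Section 2 contains the smoothing estimate and the product formulas. Theorems A and B are deduced in Section 3, and Section 4 collects a few comments.

\section{Smoothing and product formulas over $p$-Fock spaces}
From now on, $1\le p\le\infty$ and $t>0$ are fixed, and we abbreviate $\Tl^{p,t}$ to $\Tl$. Lebesgue measure on $\C^n$ is written $dz$, and $z\cdot\overline w=\sum_jz_j\overline{w_j}$.

\subsection{Toeplitz operators and the Berezin transform}
The facts in this subsection are standard, cf.\ \cite{Zhu}; we include their short proofs. Put
\[ d\mu_t(z)=\frac{e^{-|z|^2/t}}{(\pi t)^n}\,dz,\qquad \gamma(z)=\frac{e^{-|z|^2/2t}}{(\pi t)^n},\qquad [u](z)=|u(z)|\,e^{-|z|^2/2t}. \]
The space $F_t^p$ consists of the entire functions $u$ for which $\|u\|:=\|[u]\|_{L^p}$ is finite. (The customary norm differs by a constant factor, which does not affect operator norms.) For $f\in L^\infty(\C^n)$ and $u\in F_t^p$ one sets
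\[ T_fu(z)=\int e^{z\cdot\overline w/t}f(w)u(w)\,d\mu_t(w). \]
Completing the square gives
\begin{equation}\label{square}
e^{-|z|^2/2t}\,\big|e^{z\cdot\overline w/t}u(w)\big|\,d\mu_t(w)=\gamma(z-w)\,[u](w)\,dw.
\end{equation}
Hence $T_fu$ is entire and $[T_fu]\le\|f\|_\infty\,\gamma\ast[u]$, so $\|T_f\|\le2^n\|f\|_\infty$ by Young's inequality. By H\"older's inequality, $\gamma\ast[u]$ and $\gamma\ast\gamma\ast[u]$ are bounded functions. Therefore
\begin{equation}\label{double}
T_fT_gu(z)=\iint f(x)g(y)\,e^{(z\cdot\overline x+x\cdot\overline y)/t}u(y)\,d\mu_t(x)\,d\mu_t(y),
\end{equation}
and the integral converges absolutely for every $z$.

For any entire function $u$, the reproducing formula
\begin{equation}\label{reproducing}
\int e^{z\cdot\overline w/t}u(w)\,d\mu_t(w)=u(z)
\end{equation}
holds whenever the integral converges absolutely. Indeed, the substitution $w=z+v$ turns the integral into $\int e^{-v\cdot\overline z/t}u(z+v)\,d\mu_t(v)$, and the mean value property applies. In particular, $T_1=\operatorname{Id}$.

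With $k_z(w)=e^{w\cdot\overline z/t-|z|^2/2t}$, the Berezin transform of a bounded operator $A$ on $F_t^p$ is the function
\[ \widetilde A(z)=e^{-|z|^2/2t}(Ak_z)(z). \]
Since $[k_z](w)=e^{-|w-z|^2/2t}$, the norm of $k_z$ does not depend on $z$. Since $[u]=[T_1u]\le\gamma\ast[u]$, H\"older's inequality bounds $\sup[u]$ by a multiple of $\|u\|$. These two facts give the first of the following relations, and the second is immediate from the definitions:
\begin{equation}\label{berezin}
\|\widetilde A\|_\infty\le C\|A\|,\qquad \widetilde{T_f}(z)=\int\alpha_af(z)\,d\mu_t(a).
\end{equation}

\subsection{Smoothing the symbol}
We use the plane waves and the Fourier transform in the normalization
\[ e_\xi(z)=e^{i(z\cdot\overline\xi+\xi\cdot\overline z)},\qquad \widehat\varphi(\xi)=\int\varphi(a)e_\xi(-a)\,da\qquad(\xi\in\C^n), \]
so that $\alpha_ae_\xi=e_\xi(-a)e_\xi$ and $\varphi\ast e_\xi=\widehat\varphi(\xi)e_\xi$. On $\C^n\times\C^n$ the Fourier transform is taken in both variables.

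Fix a Schwartz function $\varphi$ such that $\widehat\varphi$ has compact support and $\widehat\varphi(0)=1$, and let $\varphi_\varepsilon(z)=\varepsilon^{-2n}\varphi(z/\varepsilon)$. This is an approximate identity: as $\varepsilon\to0$, we have $\varphi_\varepsilon\ast f\to f$ in $L^1$ for $f\in L^1(\C^n)$, and uniformly for $f\in\BUC$. If $f$ is merely bounded, then $\varphi_\varepsilon\ast f\in\BUC$, and the convergence survives on the level of operators:

\begin{lem}\label{smoothing}
For every $f\in L^\infty(\C^n)$ we have $\|T_f-T_{\varphi_\varepsilon\ast f}\|\to0$ as $\varepsilon\to0$.
\end{lem}
\begin{proof}
Let $q_w(v)=(\pi t)^{-n}e^{v\cdot(\overline w-\overline v)/t}$, a Gaussian with $\|q_w\|_{L^1}=e^{|w|^2/4t}$. Take $g=1$ in \eqref{double} and integrate over $x$ first. Because
\[ z\cdot\overline x+x\cdot\overline y-|x|^2=z\cdot\overline y+(z-x)\cdot(\overline x-\overline y), \]
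the result is
\[ T_fu(z)=\int(q_{z-y}\ast f)(z)\;e^{z\cdot\overline y/t}u(y)\,d\mu_t(y). \]
Apply this to the symbol $f-\varphi_\varepsilon\ast f$, and note that
\[ |q_w\ast(f-\varphi_\varepsilon\ast f)|\le\|q_w-\varphi_\varepsilon\ast q_w\|_{L^1}\|f\|_\infty. \]
By \eqref{square} and Young's inequality,
\begin{equation}\label{rate}
\|T_f-T_{\varphi_\varepsilon\ast f}\|\le\|f\|_\infty\int\gamma(w)\,\|q_w-\varphi_\varepsilon\ast q_w\|_{L^1}\,dw.
\end{equation}
The integrand tends to $0$ for each $w$ and is at most $(1+\|\varphi\|_{L^1})(\pi t)^{-n}e^{-|w|^2/4t}$. Dominated convergence finishes the proof.
\end{proof}

\subsection{The product formulas}
Applying \eqref{reproducing} to the entire function $w\mapsto e^{iw\cdot\overline\xi}u(w)$ at the point $z+it\xi$, we find
\[ T_{e_\xi}u(z)=e^{iz\cdot\overline\xi-t|\xi|^2}u(z+it\xi). \]
From this one reads off
\begin{equation}\label{waves}
T_{e_\xi}T_{e_\eta}=e^{t\eta\cdot\overline\xi}\,T_{e_{\xi+\eta}},\qquad \widetilde{T_{e_\xi}}=e^{-t|\xi|^2}e_\xi.
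\end{equation}
The factor $e^{t\eta\cdot\overline\xi}$ is unbounded, but after a frequency cutoff it becomes a test function. This allows us to pass from plane waves to arbitrary symbols.

\begin{prop}\label{formulas}
Let $\psi$ be a Schwartz function on $\C^n$ such that $\widehat\psi$ has compact support. Define Schwartz functions $\Phi,\Psi$ on $\C^n\times\C^n$ by
\[ \widehat\Phi(\xi,\eta)=e^{t\eta\cdot\overline\xi}\,\widehat\psi(\xi)\widehat\psi(\eta),\qquad \widehat\Psi(\xi,\eta)=e^{t|\xi+\eta|^2-t\eta\cdot\overline\xi}\,\widehat\psi(\xi)\widehat\psi(\eta). \]
Then, for all $f,g\in\BUC$,
\begin{gather}
T_{\psi\ast f}\,T_{\psi\ast g}=T_h,\quad\text{where}\quad h=\iint\Phi(a,b)\,(\alpha_af)(\alpha_bg)\,da\,db,\label{first}\\
(\psi\ast f)(\psi\ast g)=\iint\Psi(a,b)\,\big(T_{\alpha_af}T_{\alpha_bg}\big)^\sim\,da\,db.\label{second}
\end{gather}
\end{prop}
\begin{proof}
Both identities hold for $f=e_\xi$ and $g=e_\eta$. Indeed, by \eqref{waves} the two sides of \eqref{first} then equal $\widehat\Phi(\xi,\eta)T_{e_{\xi+\eta}}$, and the two sides of \eqref{second} equal $\widehat\psi(\xi)\widehat\psi(\eta)e_{\xi+\eta}$.

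Call a bilinear form $\beta$ on $\BUC$ \emph{integral} if
\[ \beta(f,g)=\int f(x)g(y)\,d\nu(x,y) \]
for some finite complex Borel measure $\nu$ on $\C^n\times\C^n$. The values $\beta(e_\xi,e_\eta)$ make up the Fourier transform of $\nu$, so they determine $\beta$. It therefore suffices to show that, for fixed $u\in F_t^p$ and $z\in\C^n$, each side of \eqref{first} (applied to $u$ and evaluated at $z$) and of \eqref{second} (evaluated at $z$) is an integral form in $(f,g)$.

The four forms
\[ T_fT_gu(z),\qquad T_{fg}u(z),\qquad f(z)g(z),\qquad (T_fT_g)^\sim(z) \]
are integral: the first and the last by \eqref{double}, the second with a measure on the diagonal, and the third with a point mass. By Fubini's theorem, the four sides in question arise from them, in this order, by averaging:
\[ \iint\Theta(a,b)\,\beta(\alpha_af,\alpha_bg)\,da\,db,\qquad \Theta=\psi\otimes\psi,\ \ \Phi,\ \ \psi\otimes\psi,\ \ \Psi. \]
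Such an average is again integral. Its measure is the image of the finite measure $\Theta(a,b)\,da\,db\,d\nu(x,y)$ under $(a,b,x,y)\mapsto(x-a,y-b)$.
\end{proof}

\section{Consequences for Toeplitz algebras}
Both theorems follow from one statement about products of subspaces. For sets $X,Y$ of functions or of operators, $XY$ denotes the set of products $xy$ with $x\in X$, $y\in Y$.

\begin{thm}\label{products}
For closed, translation-invariant linear subspaces $\mathcal D,\mathcal E,\mathcal G$ of $\BUC$,
\[ \mathcal D\mathcal E\subseteq\mathcal G\quad\Longleftrightarrow\quad\Tl(\mathcal D)\,\Tl(\mathcal E)\subseteq\Tl(\mathcal G). \]
\end{thm}
\begin{proof}
We use repeatedly that the integral of a bounded, continuous $\mathcal G$-valued map against a finite measure lies in $\mathcal G$; it is a Bochner integral in this Banach space. Let $f\in\mathcal D$ and $g\in\mathcal E$. Then $a\mapsto\alpha_af$ and $b\mapsto\alpha_bg$ are bounded and norm-continuous maps into $\mathcal D$ and $\mathcal E$.

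Assume that $\mathcal D\mathcal E\subseteq\mathcal G$. Formula \eqref{first} with $\psi=\varphi_\varepsilon$ gives $T_{\varphi_\varepsilon\ast f}T_{\varphi_\varepsilon\ast g}=T_{h_\varepsilon}$, where $h_\varepsilon$ is an integral of the functions $(\alpha_af)(\alpha_bg)\in\mathcal G$. So $h_\varepsilon\in\mathcal G$, and
\[ T_fT_g=\lim_{\varepsilon\to0}T_{h_\varepsilon}\in\Tl(\mathcal G). \]
Passing to norm limits in both factors yields the inclusion on the right.

Conversely, assume the inclusion on the right. By \eqref{berezin}, the Berezin transform maps $\Tl(\mathcal G)$ into $\mathcal G$, and so $(a,b)\mapsto(T_{\alpha_af}T_{\alpha_bg})^\sim$ is a bounded, continuous $\mathcal G$-valued map. Formula \eqref{second} with $\psi=\varphi_\varepsilon$ shows that $(\varphi_\varepsilon\ast f)(\varphi_\varepsilon\ast g)\in\mathcal G$. These functions converge uniformly to $fg$, hence $fg\in\mathcal G$.
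\end{proof}

\begin{proof}[Proof of Theorem A]
The closed space $\Tl(\BUC)$ is an algebra by Theorem \ref{products}, and it contains $T_f$ for every $f\in L^\infty(\C^n)$ by Lemma \ref{smoothing}. Thus it contains $\mathcal T^{p,t}$. The opposite inclusion holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) The equality $\Tl(\mathcal D)=\mathcal T^{p,t}(\mathcal D)$ means that $\Tl(\mathcal D)$ is closed under products. Apply Theorem \ref{products} to the triple $(\mathcal D,\mathcal D,\mathcal D)$.

(2) Let $p=2$ and $\mathcal D^\ast=\{\overline f:f\in\mathcal D\}$. In view of (1), it remains to show that $\Tl(\mathcal D)$ is self-adjoint if and only if $\mathcal D^\ast\subseteq\mathcal D$. Since $T_f^\ast=T_{\overline f}$, self-adjointness means $\Tl(\mathcal D^\ast)\subseteq\Tl(\mathcal D)$. Since $T_1=\operatorname{Id}$, the claim is Theorem \ref{products} for the triple $(\mathcal D^\ast,\C1,\mathcal D)$.

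(3) Theorem \ref{products} for $(\mathcal D,\mathcal I,\mathcal I)$ shows that (i) is equivalent to (ii), and for $(\mathcal I,\mathcal D,\mathcal I)$ that (i) is equivalent to (iii). An ideal is an algebra, so the last assertion follows from (1).
\end{proof}

\section{Discussion}
None of the following comments is needed above.
\begin{enumerate}[1)]
\item The proof exhibits a dense subalgebra of $\mathcal T^{p,t}$ that consists of Toeplitz operators. Call $f\in L^\infty(\C^n)$ \emph{band-limited} if its distributional Fourier transform has compact support. For band-limited $f$ and $g$, choose $\psi$ with $\widehat\psi=1$ near both supports. Then \eqref{first} reads $T_fT_g=T_h$. Convolving $h$ with a Schwartz function $\chi$ multiplies $\widehat\Phi$ by $\widehat\chi(\xi+\eta)$, so $h$ is band-limited as well. Density follows from Lemma \ref{smoothing} and Theorem A.

\item The approximation comes with a rate. We have
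\[ \|q_w-\varphi_\varepsilon\ast q_w\|_{L^1}\le C\varepsilon\|\nabla q_w\|_{L^1}\le C'\varepsilon(1+|w|)e^{|w|^2/4t}, \]
so the right-hand side of \eqref{rate} is at most a constant times $\varepsilon\|f\|_\infty$. Consequently, the symbols $h_\varepsilon$ from the proof of Theorem \ref{products} satisfy
\[ \|T_fT_g-T_{h_\varepsilon}\|\le C''\varepsilon\|f\|_\infty\|g\|_\infty, \]
where $C''$ depends only on $n$, $t$ and $\varphi$.

\item Correspondence theory yields more than Theorems A and B, for instance the equality $\mathcal T^{p,t}=\mathcal C_1$ and the characterization of compact operators, see \cite{F20,F24}. Those results concern operators that are not given in terms of symbols, and we have not reproved them. Our argument also depends on the plane waves, so it does not apply to Xia's theorem on the unit ball.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Bauer} W.~Bauer, \emph{Berezin--Toeplitz quantization and composition formulas}, J. Funct. Anal. \textbf{256} (2009), 3107--3142.
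\bibitem{BF} W.~Bauer and R.~Fulsche, \emph{Berger--Coburn theorem, localized operators, and the Toeplitz algebra}, arXiv:1905.12246.
\bibitem{BI} W.~Bauer and J.~Isralowitz, \emph{Compactness characterization of operators in the Toeplitz algebra of the Fock space $F_\alpha^p$}, J. Funct. Anal. \textbf{263} (2012), 1323--1355.
\bibitem{BC} C.~A.~Berger and L.~A.~Coburn, \emph{Toeplitz operators on the Segal--Bargmann space}, Trans. Amer. Math. Soc. \textbf{301} (1987), 813--829.
\bibitem{Coburn} L.~A.~Coburn, \emph{On the Berezin--Toeplitz calculus}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3331--3338.
\bibitem{F20} R.~Fulsche, \emph{Correspondence theory on $p$-Fock spaces with applications to Toeplitz algebras}, J. Funct. Anal. \textbf{279} (2020), no.~7; arXiv:1911.12668.
\bibitem{F24} R.~Fulsche, \emph{Toeplitz operators on non-reflexive Fock spaces}, Rev. Mat. Iberoam. \textbf{40} (2024), 1115--1148.
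\bibitem{F26} R.~Fulsche, \emph{The correspondence of algebras and ideals in quantum harmonic analysis}, arXiv:2612.13976.
\bibitem{Rieffel} M.~A.~Rieffel, \emph{Deformation quantization for actions of $\mathbb R^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.
\bibitem{Werner} R.~Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. \textbf{25} (1984), 1404--1411.
\bibitem{WZhao} S.~Wu and X.~Zhao, \emph{Toeplitz algebras over Fock and Bergman spaces}, arXiv:2105.03950.
\bibitem{WZheng} S.~Wu and D.~Zheng, \emph{Toeplitz operators on the Fock space via the Fourier transform}, arXiv:2103.03458.
\bibitem{Xia} J.~Xia, \emph{Localization and the Toeplitz algebra on the Bergman space}, J. Funct. Anal. \textbf{269} (2015), 781--814.
\bibitem{Zhu} K.~Zhu, \emph{Analysis on Fock spaces}, Graduate Texts in Mathematics, vol.~263, Springer, New York, 2012.
\end{thebibliography}

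\end{document}
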